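# A first-order structural transition inside the insulating phase of fermions on a lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider spinless fermions with the screened Coulomb repulsion $e^{-r/r_s}/r$ on a square lattice at $T=0$ and filling factor $\nu=1/6$. For small $r_s$ we find the ground state of the infinite system for all hopping amplitudes $J$ up to a fixed fraction of the point-defect energy $\Delta$. We prove that the Wigner crystal gives way to a zigzag crystal at $J_s\simeq\sqrt{3/8}\,e^{-3/r_s}$. The transition is of the first order, the ratio $J_s/\Delta$ tends to zero with $r_s$, and the system remains an insulator throughout. Thus structural and insulator-metal transitions need not coincide, and the former need not be governed by $\Delta$.

## I. Introduction

Repulsion can turn a partly filled band into an insulator by arranging the particles into a Wigner crystal (WC) commensurate with the host lattice. As the hopping amplitude $J$ grows, this state may change its symmetry, and it may begin to conduct. The question is how the structural and insulator-metal (IM) transitions are related, and which energy controls them.

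Tsiper and Efros [1], continuing the work of Pikus and Efros [2], diagonalized small clusters of spinless fermions on the square lattice. They used the Coulomb interaction at $\nu=1/2$ and $1/6$ and a screened interaction at $\nu=1/2$. They concluded that the two transitions coincide within their accuracy and are not of the first order. They also proposed the empirical rule $J_c\approx0.5\Delta$, where $\Delta$ is the energy of the cheapest point defect.

Later studies of melting on a lattice have been numerical or variational [3–5]. In particular, Noda and Imada [3] reported first-order melting in Coulomb clusters at $\nu=1/8$ and $1/18$.

Rigorous results start from $J=0$. Watson [6] found the classical ground state at $\nu=1/6$ for rapidly decreasing repulsion by a tiling argument, and Haller [7] treated this density in the Falicov-Kimball model. A classical crystal is known to survive when $J$ is small compared with all its excitation energies [8,9]. Methods also exist for degeneracies lifted by hopping [10,11], and we adapt them below. We know of no earlier rigorous location of a transition in the model of Ref. [1].

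In this paper we locate the first structural transition at $\nu=1/6$ for strong screening and determine its order. None of the three conclusions of Ref. [1] holds for it. The transition is driven by twin boundaries, which give the particles more room for virtual hops. This is a case of order by disorder [12], which has also been seen numerically to select zigzag patterns on the honeycomb lattice [13]. As in modulated classical systems [14], the order of the transition is decided by the interaction of the boundaries.

Section II describes the model and the method. Section III states the results and completes their proof.

## II. Analytical approach and general remarks

The Hamiltonian is that of Ref. [1],

$$H=J\sum_{\mathbf r,\mathbf s}e^{i\boldsymbol\phi\cdot\mathbf s}a^\dagger_{\mathbf r+\mathbf s}a_{\mathbf r}+\frac12\sum_{\mathbf r\ne\mathbf r'}V(|\mathbf r-\mathbf r'|)\,n_{\mathbf r}n_{\mathbf r'},\qquad V(r)=\frac{e^{-r/r_s}}{r},\tag{1}$$

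on an $L\times L$ torus. Here $\mathbf s$ runs over the four unit vectors and $L\boldsymbol\phi$ is the flux. We use the shortest distance on the torus. Adding the periodic images changes $H$ by an amount exponentially small in $L$.

We write
$$\epsilon=e^{-1/r_s},\qquad V_d=V(\sqrt d)=\epsilon^{\sqrt d}/\sqrt d .$$
Positive constants $c$ and $C$ are independent of $r_s$, $J$ and $L$. The symbol $o(\cdot)$ refers to $r_s\to0$. Throughout, $0\le J\le c_0V_5$ with a small constant $c_0$.

### A. Low-energy icons

As in Ref. [1], an occupation pattern is called an *icon*. Two particles at squared distance $d$ form a $d$-pair, and $N_d$ is the number of such pairs. Pairs with $d\le4$ are *close*.

A *tile* is a triangle of particles with sides $\sqrt5,\sqrt8,3$. Its angles are $\theta_1=45^\circ$ between the sides $\sqrt8$ and $3$, $\theta_2$ between $\sqrt5$ and $3$, and $\theta_3=135^\circ-\theta_2$. A 5-pair admits only one tile on each side. For the pair $(0,0),(2,1)$ the apexes are $(0,3)$ and $(2,-2)$.

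Two families of icons of density $1/6$ cover the plane with tiles.

- An *axial* stacking consists of columns $\{(2j,\,y_j+3k)\}_k$ with steps $s_j=y_{j+1}-y_j=\pm1$.
- A *diagonal* stacking consists of lines $\{\mathbf p_j+k(2,2)\}_k$ with steps $\mathbf p_{j+1}-\mathbf p_j=(3,0)$ or $(0,-3)$.

We call these icons and their images under lattice symmetries *stackings*. Every particle of a stacking has one of the environments in Table I. It is of type S if the two adjacent steps are equal, and of type K or D otherwise.

**Table I.** Environments in a stacking, up to symmetry.

| Type | Six neighbors | Leading costs of the four hops |
|---|---|---|
| S | $\pm(2,1),\ \pm(2,-2),\ \pm(0,3)$ | $2V_4,\ 2V_4,\ V_2,\ V_2$ |
| K (axial) | $(\pm2,1),\ (\pm2,-2),\ (0,\pm3)$ | $V_4,\ 3V_4,\ V_2,\ V_2$ |
| D (diagonal) | $(-2,1),\ (1,-2),\ \pm(2,2),\ (3,0),\ (0,3)$ | $2V_4,\ 2V_4,\ V_2,\ V_2$ |

The stackings of pure type S are the 24 *Bravais crystals*. They are the WC of Refs. [1,6]. Those of pure type K are the 24 *zigzag crystals*, with a $4\times3$ cell. All 48 crystals have period 12.

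Adjacent tiles either form a parallelogram or are mirror images in their common edge. An S particle lies on no mirror edge, and a K or D particle lies on two collinear ones. Mirror edges therefore form straight lines, the twin boundaries. These lines determine the tiling from any one tile. Hence stackings are *rigid*: two stackings that agree on an annulus of width 20 agree inside it.

Fix a radius $R$. A site is *regular* if the icon agrees with some stacking within distance $R$ of it. Let $N_{\rm irr}$ be the number of irregular sites. We claim that for $6.25\le\mu/V_5\le6.75$ and small $r_s$,

$$E_1\equiv\sum_{d\le5}V_dN_d-\mu N\ \ge\ \frac{V_5-\mu}{6}L^2+c\,V_5N_{\rm irr},\tag{2}$$

where $c$ depends on $R$. Stackings give equality.

To prove Eq. (2), first delete all particles that belong to close pairs. Each deletion changes the other terms by at most $CV_5\ll V_4$. We may therefore assume that there are no close pairs.

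*Holes.* The five-site crosses centered on the particles are now disjoint. Call the remaining $L^2-5N$ sites *holes*. Let $z\le2$ be the number of particles diagonally adjacent to a hole, and put $\delta=\sum_{\rm holes}(2-z)$. At most $\delta$ holes are *deficient*, meaning $z<2$.

Each of the four diagonal neighbors of a particle is either a hole or lies in the cross of one of its 5-neighbors. Thus $4N=2N_5+\sum z$, which gives

$$N_5-7N+L^2=\delta/2.\tag{3}$$

*Tiles.* A hole with $z=2$ is the midpoint of an 8-pair, say $(0,0),(2,2)$. Consider the site $(2,0)$. If it is a hole, it is deficient. Otherwise it lies in the cross of a particle at $(3,0)$ or $(2,-1)$, and this particle completes a tile. The same holds for the site $(0,2)$.

A deficient hole serves at most four pairs in this way. So the number of holes is at most $N_T/2+3\delta$, where $N_T$ is the number of tiles.

Tiles with a common vertex do not overlap. Indeed, any vector of length $\sqrt5$, $\sqrt8$ or $3$ pointing strictly inside an angle of a tile ends within $\sqrt2$ of another vertex of that tile. Let $\Theta_v\le2\pi$ be the total angle of the tiles at particle $v$. Then $\Omega\equiv2N-N_T=\sum_v(2\pi-\Theta_v)/\pi\ge0$, and

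$$6N-L^2\ge\Omega/2-3\delta.\tag{4}$$

Add $\eta$ times Eq. (4) to Eq. (3), with $\mu/V_5=7-6\eta$ and $1/24\le\eta\le1/8$. This gives
$$E_1-(V_5-\mu)L^2/6\ge V_5(\delta/8+\Omega/48).$$

*Vertices.* At most $C\Omega$ particles have $\Theta_v<2\pi$. At any other particle each 5-pair is flanked by the angles $\theta_2$ and $\theta_3$. The numbers of angles $(\theta_1,\theta_2)$ at such a particle are therefore $(8,0)$, $(5,1)$ or $(2,2)$. Both angles occur equally often in the whole icon, so the first two cases also occur at most $C\Omega$ times.

In the last case there are two sectors of $135^\circ$ and two of $45^\circ$. If they alternate, the particle is of type S. Otherwise the two large sectors share an edge of length $3$ or $\sqrt8$, and it is of type K or D.

Suppose that there is no deficient hole and no exceptional particle within $CR$ of a site. Then tiles cover this region, and mirror lines neither end nor meet in it. Lines that are not parallel make an angle of at least $45^\circ$, so all lines passing near the ball of radius $R$ are parallel. The site is then regular. Hence $N_{\rm irr}\le C(\delta+\Omega)$, and Eq. (2) follows.

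### B. Elimination of virtual hops

Let $H_0$ consist of $-\mu N$ and the interactions at distances up to 7. We need two bounds on its excitation energies.

First, change a stacking within a ball of fixed radius, keeping the number of particles. By rigidity the result has an irregular site. Every finite piece of a stacking extends to a periodic one, so Eq. (2) applies. The energy rises by at least $cV_5-CV_8\ge cV_5/2$.

Second, every new icon reached by one or two hops contains a close pair, and so costs at least $V_4/2$. For one hop this is shown in Table I. If one particle hops twice, it lands in another cross or on a hole with $z=2$, and so within $\sqrt2$ of another particle.

If two particles hop and no close pair remains, each hop taken alone must conflict only with the other particle. For a 9-pair the two then become adjacent. For the 5-pair $(0,0),(2,1)$ a vertical hop also conflicts with an apex. Both hops are therefore horizontal, and again the particles become adjacent. This proves the second bound.

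We now make a local Schrieffer-Wolff transformation [10] through fourth order in $J$. Let $O$ be a Hermitian local term of the current order. Let $P$ project on the icons that agree with a stacking in a ball exceeding the support of $O$ by 20. By rigidity, $POP$ is diagonal. Define

$$\langle n'|G|n\rangle=\frac{\langle n'|(1-P)OP|n\rangle}{H_0(n')-H_0(n)}.$$

The local generator $G-G^\dagger$ removes $(1-P)OP$ and its adjoint. Let $S$ be the sum of these generators for orders one to four. We take $R$ larger than all the ranges that occur.

Every new term is a nested commutator of generators with a hopping term or with a term removed earlier. The denominators are at least $V_4/2$ in the first two orders and $cV_5$ in the next two. Per site, the terms of order two therefore have norm at most $CJ^2/V_4$. Those of order $k\ge3$ have norm at most
$$C^kJ\,(J/V_4)^2(J/V_5)^{k-3}.$$
Here the factor $m!$ in the number of $m$-fold commutators cancels the $1/m!$ of the exponential series. We obtain

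$$e^{S}(H-\mu N)e^{-S}=H_{\rm cl}+W'+W''.\tag{5}$$

The three parts are as follows.

- $H_{\rm cl}$ is $H_0$ plus the diagonal terms $POP$. It has finite range and does not depend on $\boldsymbol\phi$.
- $W'$ consists of the terms $(1-P)O(1-P)$. Each has norm at most $CJ$ and vanishes unless its center is irregular.
- $W''$ contains the orders $k\ge5$ and the transformed interaction beyond distance 7.

Assign to each term $W''_X$ a connected support $X$. For any fixed $\lambda$, and sufficiently small $c_0$ and $r_s$,

$$\sum_{X\ni\mathbf r}e^{\lambda|X|}\,\|W''_X\|\le C_\lambda\left(\frac{J^5}{V_4^2V_5^2}+\epsilon^7\right).\tag{6}$$

In a regular region the diagonal terms are those of the ordinary Rayleigh-Schrödinger series. To see this, give each bond its own amplitude and switch off all bonds absent from a given monomial. Through fourth order the stacking is then an eigenvector of the transformed Hamiltonian, so its diagonal element is the perturbed energy. Odd orders vanish.

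### C. General remarks on contour models

We use one published result, the Pirogov-Sinai theorem for weights of either sign [15–17].

Consider a three-dimensional torus of $M^3$ cubes. A configuration consists of connected sets $Y$ of cubes, called contours, which do not touch one another. Each component of the remainder carries one of finitely many labels $q$. A cube with label $q$ has weight $e^{-b_q}$ with real $b_q$. A contour has a translation-invariant weight $\rho(Y)$, which may depend on the adjacent labels. Contours of diameter less than $M/2$ are *small* and have real weights. The others are counted together as one object.

Suppose that, with $b_0=\min b_q$,

$$|\rho(Y)|\le e^{-(b_0+\tau)|Y|}.\tag{7}$$

If $\tau$ is large, there are numbers $f_q$, determined by the $b_q$ and the weights of finite contours, such that $|f_q-b_q|\le e^{-c\tau}$ and

$$Z=e^{-fM^3}\left[g+O(e^{-\gamma M})\right].\tag{8}$$

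Here $f=\min f_q$, and $g$ is the number of *stable* labels, those with $f_q=f$. The error, including $\gamma>0$, may depend on the nonzero differences $f_q-f$. Large contours enter only through the bound (7).

Suppose also that the weights are analytic in a parameter $u$, that $|\partial_ub_q|\le C$, and that Eq. (7) holds in complex disks of unit radius. Then $f_q$ is continuously differentiable, and $|\partial_u(f_q-b_q)|\le e^{-c\tau}$ whenever $b_q\le b_0+1$.

## III. Results and discussion

### A. Results

Let $E(N)$ be the lowest energy of $N$ particles, and let $\mathcal E=\lim E(L^2/6)/L^2$. To detect a crystal $q$ we add the pinning field $-h\sum_{\mathbf r\in q}n_{\mathbf r}$ and define
$$m_q=-6\,\partial_h\mathcal E\big|_{h=0^+}.$$
This is the occupation of the sites of $q$ in an infinitesimal field. Let $\Delta$ be the least energy of a change of finitely many sites of the Bravais crystal at $J=0$ that conserves the number of particles.

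**Theorem.** There are constants $r_0,c_0>0$ and an integer $\ell$ with the following property. For each $r_s<r_0$ there is a value

$$J_s=[1+o(1)]\sqrt{3V(2)V(4)}=\left[\sqrt{3/8}+o(1)\right]e^{-3/r_s}\tag{9}$$

such that the statements below hold for each $J\in[0,c_0V_5]$, with $N=L^2/6$ and $L$ a large multiple of $\ell$.

(i) We have $m_q>0.99$ for the Bravais crystals if $J\le J_s$, and for the zigzag crystals if $J\ge J_s$. In all other cases $m_q<0.97$.

(ii) The transition is of the first order. At $J_s$ the kinetic energy per particle jumps from $-[2+o(1)]J^2/V_4$ to $-[8/3+o(1)]J^2/V_4$.

(iii) Exactly 24 levels, or 48 at $J=J_s$, lie within $O(e^{-\gamma L})$ of $L^2\mathcal E$. The other levels lie above them by a gap independent of $L$. Here $\gamma>0$ and the gap may depend on $r_s$ and $J$.

(iv) The system is an insulator, also at $J_s$. The flux sensitivity [18] of the ground-state energy is $O(e^{-\gamma L})$, and $E(N+1)+E(N-1)-2E(N)\ge V_5/3$.

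(v) We have $cV_5\le\Delta\le CV_5$. Thus the insulator persists up to $J=c\Delta$, while $J_s/\Delta=O\big(e^{-(3-\sqrt5)/r_s}\big)$.

### B. The mechanism of the transition

Assign to each regular particle $v$ an energy $e(v)$. It consists of half of the interactions of $v$ at distances from $\sqrt8$ to 7, together with the share of $v$ in the second- and fourth-order terms. Then

$$H_{\rm cl}=E_1+\sum_{v\ {\rm regular}}e(v)+O(V_8+J^2/V_4)\,N_{\rm irr}.\tag{10}$$

The coefficient of $N_{\rm irr}$ is $o(V_5)$.

Every regular particle has two 5-neighbors. These links form chains, which run across the stacking and end only next to irregular particles. The energy $e(v)$ depends on the types of a bounded number of particles along the chain. The problem is thus one-dimensional. We put

$$x=\frac{J^2}{3V_4V_{16}},\qquad \kappa_0=\begin{cases}\epsilon^6,&x\le2,\\ J^2/V_4,&x>2.\end{cases}$$

Note that the right-hand side of Eq. (6) is $o(\kappa_0)$. For $x\le2$ its first term is $O(\epsilon^{11-2\sqrt5})$.

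#### 1. Energy of a twin boundary

A hop of cost $A$ contributes $-J^2/A$ in second order. By Table I the total is $-J^2/V_4$ for S and D and $-\frac43J^2/V_4$ for K, to leading order.

Classically, a K column brings its two neighboring columns to distance 4 instead of $\sqrt{17}$. This costs $[1+o(1)]V_{16}$ per particle. The energies per particle of the zigzag and Bravais crystals therefore differ by

$$e_K-e_S=V_{16}\,[\,1-x+o(1+x)\,].\tag{11}$$

A D line brings its neighboring lines to distance $\sqrt{18}$ instead of $\sqrt{20}$. For both S and D the hop costs are $2V_4-V_5+O(V_8)$ and $V_2+O(V_5)$. For $x\le2$ the quantum terms of D thus differ from those of S by
$$O\!\left(J^2V_8/V_4^2+J^2V_5/V_2^2+J^4/V_4^3\right)=o(V_{18}).$$
So for $x\le2$ each D particle adds at least $V_{18}/2\gg\epsilon^6$ to its chain. For $x>2$ it counts as $e_S+o(\kappa_0)$.

#### 2. Interaction of twin boundaries

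Consider an axial stacking. Let $k_j=1$ if column $j$ is of type K, and $k_j=0$ otherwise. We show that for $x\le2$ the energy of a chain is a linear function of the $k_j$ plus $I\sum k_jk_{j+1}$, up to local terms of size $o(\epsilon^6)$. There are three contributions to $I$.

*Classical term.* Columns $j-1$ and $j+2$ are at distance 6 if $k_j=k_{j+1}=0$, and at distance $\sqrt{37}$ otherwise. This contributes $[1+o(1)]V_{36}$.

*Second order.* Take $s_j=+1$. In units of $V_4$, the costs of the (up, down) hops in column $j$ are $(2,2)$ for S and $(3,1)$ for K. Changing $k_{j+1}$ from 0 to 1 moves column $j+2$. This lowers the two costs by $V_{16}$ and $2V_{16}$, respectively.

In units of $J^2V_{16}/V_4^2$, the energy therefore changes by $-(\frac14+\frac24)$ for S and by $-(\frac19+2)$ for K. The difference is $-49/36$. Column $j+1$ gives the same amount, so the contribution is $-\frac{49}{18}J^2V_{16}/V_4^2$.

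Horizontal hops depend on $k_{j\pm1}$ only through terms $O(J^2V_9/V_2^2)=O(\epsilon^{9-2\sqrt2})$, which are negligible.

*Fourth order.* The leading size is $J^4/V_4^3=O(\epsilon^6)$. At this accuracy, processes within one column depend only on the type of that column.

Let hops of two different particles cost $A$ and $B$ separately and $A+B+w$ together. Their joint term is

$$J^4\left(\frac1A+\frac1B\right)^2\left[\frac1{A+B}-\frac1{A+B+w}\right]=\frac{J^4(A+B)\,w}{A^2B^2(A+B+w)}.\tag{12}$$

If one hop is horizontal, this is $O(J^4/V_4^2V_2)=o(\epsilon^6)$ unless the other hop removes the resulting 2-pair without creating another one. That happens only when the 5-neighbor involved moves away vertically, at a cost $A$. The two hops together then cost $[1+o(1)]A$, and the term is $-J^4/A^3$. It depends on one $k_j$ only.

Vertical hops in nonadjacent columns have $w=O(V_{16})$ and are negligible. It remains to count vertical hops in adjacent columns.

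Take a particle at $(0,0)$ and the particles at $(2,1)$ and $(2,-2)$. The (up, down) costs in the right-hand column are $(2,2)$ for S and $(1,3)$ for K. Four pairs of hops have $w$ of order $V_4$. They are listed in Table II, and the case SK equals KS by symmetry. The contribution to $I$ is
$$\left(\tfrac13-\tfrac{11}{30}+\tfrac{17}{27}\right)\frac{J^4}{V_4^3}=\frac{161}{270}\,\frac{J^4}{V_4^3}.$$

**Table II.** The terms (12) in units of $J^4/V_4^3$. The first arrow is the hop of the particle at $(0,0)$.

| Partner and hops | $w/V_4$ | SS | KS | KK |
|---|---|---|---|---|
| $(2,1)$, ↑↑ | $-1$ | $-1/12$ | $-5/144$ | $-4/27$ |
| $(2,1)$, ↓↓ | $-1$ | $-1/12$ | $-3/8$ | $-4/27$ |
| $(2,1)$, ↑↓ | $-2$ | $-1/4$ | $-5/54$ | $-1/27$ |
| $(2,-2)$, ↓↑ | $+1$ | $1/20$ | $3/16$ | $2/3$ |
| Sum | | $-11/30$ | $-17/54$ | $1/3$ |

Since $V_{36}=\epsilon^6/6$ and $V_{16}^2/V_4=\epsilon^6/8$, the three contributions add up to

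$$I=\epsilon^6\left[\frac16-\frac{49}{48}x+\frac{161}{240}x^2+o(1)\right].\tag{13}$$

At $x=1$ the bracket tends to $-11/60$. It is below $-0.14$ for $0.9\le x\le1.1$. Twin boundaries therefore attract each other at the point where they become favorable.

#### 3. The Peierls inequality

Call a D particle, or a link joining S to K, a *fault*. Put $e_0=\min(e_S,e_K)$. We use the identity
$$k_jk_{j+1}=\tfrac12(k_j+k_{j+1})-\tfrac12|k_j-k_{j+1}|.$$
Apart from the D particles and the end terms, the energy of a chain is then $e_S$ per S particle, $e_K$ per K particle, and $-I/2+o(\kappa_0)$ per S–K link. For $x>2$ the same holds with $I=0$, since everything beyond the leading terms in Eq. (11) is $o(\kappa_0)$.

One end of an S–K link exceeds $e_0$ by $|e_K-e_S|$, and each particle has two links. Relative to $e_0$, the link therefore costs at least
$$\tfrac12\left(|e_K-e_S|-I\right)-o(\kappa_0)\ge c\kappa_0 .$$
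The last step follows from Eq. (13) if $|x-1|\le0.1$, and from Eq. (11) otherwise. A D particle also costs at least $c\kappa_0$.

Divide the torus into $\ell\times\ell$ blocks, where $\ell$ is a multiple of 12 larger than $R$. The *neighborhood* of a block is the $3\times3$ array of blocks around it. A block is *perfect* with label $q$ if the icon coincides with the crystal $q$ in its neighborhood. An imperfect block has a fault or an irregular site within a bounded distance. The particles of a perfect block belong to no fault.

Let $6.3\le\mu/V_5\le6.7$. Apply Eq. (2) with $\mu-e_0$ in place of $\mu$, and insert the chain estimate into Eq. (10). The end terms are absorbed by $cV_5N_{\rm irr}$. For every icon we obtain

$$H_{\rm cl}\ \ge\sum_{\rm perfect}\ell^2w_q+\sum_{\rm imperfect}(\ell^2w_0+\kappa)+cV_5N_{\rm irr},\qquad \kappa=c\kappa_0 .\tag{14}$$

Here $w_q=(V_5-\mu+e_q)/6$ is the energy per site of the crystal $q$, with $e_q=e_S$ or $e_K$, and $w_0=\min w_q$.

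This also proves (v). At $J=0$ the interaction beyond distance 7 changes the comparison by $O(\epsilon^7)$ per imperfect or zigzag block, which Eq. (14) absorbs. A finite change of the Bravais crystal has an irregular site by rigidity, so $\Delta\ge cV_5$.

For the upper bound, take a large fixed square. Move its particles onto the denser lattice generated by $(2,1)$ and $(-1,2)$, away from the sides of the square. No close pair is created, so $\Delta\le CV_5$.

### C. Convergence of the expansion

Near the transition $J\gg\kappa$, so $W'$ is not small compared with the cost of a fault. It is controlled by the last term in Eq. (14), as in the two-scale estimates of Ref. [10].

Put $t=\tau/\kappa$, $M=L/\ell$ and $\beta=Mt$, where $\tau$ is a large constant. Expand $Z={\rm Tr}\,e^{-\beta(H-\mu N)}$ in powers of $W'+W''$, following Refs. [8,9]. Each term is a *history*: an icon depending periodically on imaginary time, with *events* at which a term $W_X$ acts. From now on $X$ is a connected union of $|X|$ blocks.

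A *cube* is a block during one time slice of length $t$. It has label $q$ if the block is perfect with this label and no event touches its neighborhood during the slice. The other cubes form the contours. We set $b_q=t\ell^2w_q$. The weight $\rho(Y)$ is the sum over histories whose only contour is $Y$, divided by the weight of the labeled cubes.

*Factorization.* The neighborhood of a cube of $Y$ contains only cubes of $Y$ and labeled cubes. So the histories of different contours are independent, and their energies and local matrix elements factorize.

For the fermionic sign, match the particles in $X$ before and after each event in a fixed order. The history becomes a set of world lines, with sign $(-1)^{N-p}$, where $p$ is the number of closed loops.

Inserting a small contour into a crystal cuts the straight segments of world lines that cross the contour and its interior. It reconnects them by a permutation determined by the history of that contour alone. The factor $(-1)^p$ is multiplied by the sign of this permutation. Removing innermost contours one at a time shows that the sign factorizes too.

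*Bound on the weights.* An event affects at most $9|X|$ cubes. Any other cube of $Y$ is imperfect for the whole time $t=\tau/\kappa$. Hence for every history

$$e^{\tau|Y|}\le\exp\Big(\kappa\int N_{\rm imp}\,ds\Big)\prod_{\rm events}e^{9\tau|X|},$$

where $N_{\rm imp}$ is the number of imperfect blocks. The exponential on the right is compensated by the term $\kappa$ in Eq. (14).

Consider a slice containing $m$ cubes of $Y$. By Eq. (6), for every icon $n$,

$$\sum_{X,n'}e^{9\tau|X|}\,|\langle n'|W_X|n\rangle|\le Ce^{C\tau}J\,N_{\rm irr}(n)+o(\kappa)\,m\le cV_5N_{\rm irr}(n)+m/t .$$

Here we choose first $\tau$, then $c_0$, and then $r_0$. The first term on the right is compensated by the last term of Eq. (14).

The sum over histories in the slice with a given initial icon is therefore at most $e^m$. There are at most $2^{\ell^2m}$ initial icons. This proves Eq. (7) with $\tau$ replaced by $\tau-1-\ell^2\ln2$.

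The weights are analytic in $J$ and $h$. Consider complex changes of size at most one in $t\ell^2h$, or, near $x=1$, in $u=t\ell^2J^2/V_4$. They change $H_{\rm cl}$ by at most $C/t$ per block. The field also adds $O(hJ/V_4)$ to $W''$. So Eq. (7) persists with $\tau$ lowered by a constant, and the theorem of Sec. II C applies.

*Flux and particle number.* The world lines in a small contour have the same end points as the straight segments they replace. Their total displacement is zero, so $\rho(Y)$ does not depend on $\boldsymbol\phi$. Such a history also has exactly $L^2/6$ particles. Thus $\mu$ enters all small-contour weights and all labeled cubes through one common factor per cube.

It follows that $e^{-\beta\mu L^2/6}Z$ obeys Eq. (8) with the same right-hand side for every flux and every $\mu/V_5\in[6.3,6.7]$.

Take $\mu=6.5V_5$ and compare with the two end points of this interval. The sectors with $N\ne L^2/6$ contribute at most

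$$Ce^{-0.2\beta V_5}\,e^{-fM^3}\tag{15}$$

to $Z$. Therefore Eq. (8) also holds for the canonical partition function, including at small $h$. Since the number of states is at most $2^{L^2}$ and $\beta\to\infty$, we get $f=t\ell^2(\mathcal E-\mu/6)$.

### D. The transition point

Differentiate $f=\min f_{q'}$ with respect to $h$. Up to $O(e^{-c\tau})$, the result is that $m_q$ equals the largest fraction of the sites of $q$ shared with a stable crystal. Two different crystals share at most 23 of the 24 sites in a $12\times12$ cell. So $m_q>0.99$ if $q$ is stable, and $m_q<0.97$ otherwise.

Stability is thus a property of $H$ and does not depend on $t$. By lattice symmetry, the 24 crystals of a family are stable together.

Choose one Bravais label B and one zigzag label Z. Where $|b_Z-b_B|\ge1$, the family with the smaller $b_q$ is stable. By Eq. (11), the remaining values of $J$ lie at $x=1+o(1)$. For $0.9\le x\le1.1$,

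$$\partial_ub_B=-\tfrac16+o(1),\qquad \partial_ub_Z=-\tfrac29+o(1).$$

So these remaining values form one interval. On it, the derivatives of $f_B$ and $f_Z$ differ from those above by at most $e^{-c\tau}$. Hence $f_Z-f_B$ decreases strictly and has exactly one zero $J_s$. This proves Eq. (9) and statement (i).

The energy $\mathcal E$ follows $f_B$ below $J_s$ and $f_Z$ above it, so it has a kink. The kinetic energy per particle is $6J\partial_J\mathcal E$. Near $J_s$ we have $J/V_5\to0$, so $\tau$ may be taken arbitrarily large as $r_s\to0$. This proves (ii).

### E. Size effect and the gap at non-zero $J$

Let $E_k$ be the levels at $N=L^2/6$, and put $y_k=\exp[-\beta(E_k-L^2\mathcal E)]$. Apply Eq. (8) with slices $t$, $2t$ and $3t$. This gives

$$\sum_ky_k^{\,p}=g+O(e^{-\gamma L}),\qquad p=1,2,3,$$

where $g=24$ for $J\ne J_s$ and $g=48$ at $J_s$. Consequently
$$\sum_ky_k(1-y_k)^2=O(e^{-\gamma L}).$$
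Exactly $g$ of the $y_k$ are therefore exponentially close to 1, and the sum of the others is exponentially small. Since $\beta$ is proportional to $L$, the remaining levels are separated by a gap independent of $L$. This proves (iii), with a smaller $\gamma$.

The same argument holds at any flux with the same $\mathcal E$, so the flux sensitivity is $O(e^{-\gamma L})$. Finally, Eq. (15) gives
$$E(N\pm1)\ge L^2\mathcal E\pm\mu+0.2V_5-O(1/L).$$
Adding the two inequalities completes the proof of (iv).

This transition cannot be seen in the $6\times6$ cluster used in Ref. [1]. That cluster holds three columns, and periodicity forces their three steps to be equal, so it admits no K column. Both crystals fit into a $12\times6$ cluster. Tsiper and Efros mentioned a crossing with a different branch as a possibility, but did not observe one. The transition at $J_s$ is of this kind.

## IV. Conclusions

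For strongly screened repulsion at $\nu=1/6$ we have found the ground state of the infinite system for all $J$ up to a fixed fraction of $\Delta$. In this interval there is exactly one change of crystal structure. It is of the first order and takes place inside the insulating phase, at the value given by Eq. (9). Its position is set by the competition between the classical energy of a twin boundary and the kinetic energy gained on it.

The coincidence of the structural and IM transitions, the absence of first-order transitions, and the rule $J_c\approx0.5\Delta$ are therefore not general properties of the Hamiltonian (1). The defect energy keeps a role: an IM transition cannot occur below $c\Delta$.

The proof requires small $r_s$, and we have not computed $r_0$ or $c_0$. It does not cover the unscreened interaction or the eventual melting of the zigzag crystal, and it does not contradict the cluster data of Ref. [1].
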